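\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\qed}{\hfill$\square$\vskip.2cm}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\im}{{\rm Im}\,}
\def\lr#1{\langle{#1}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
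\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large\bf
The von Neumann Condition for General\\ Weakly Hyperbolic Systems
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider finite difference approximations of
\begin{equation}
\label{eq:cauchy}
Lu\ =\ \partial_tu-\sum_{l=1}^dA_l(t,x)\partial_{x_l}u-B(t,x)u\ =\ f,
\qquad u(0,\cdot)=g,
\end{equation}
with Gevrey coefficients periodic in $x$. For consistent schemes, explicit or
implicit, one step or multistep with the root condition, we prove that von
Neumann's frozen coefficient eigenvalue test is necessary and sufficient for
convergence in Gevrey classes. No symmetrizer and no dissipation is assumed.
If the amplification factors of modulus one have multiplicity at most $r$,
the scheme converges in $G^s$ for $s<r/(r-1)$, on time intervals of any length.
If the frozen schemes are uniformly stable, it converges for $s<2$. Both bounds
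are sharp. The convergence theorem extends to one step schemes for quasilinear
systems.
\end{abstract}

\section{Introduction}

\subsection{Hyperbolic and numerical background}

In \eqref{eq:cauchy} the coefficients are complex $m\times m$ matrices and
$x\in\TT^d=(\RR/2\pi\ZZ)^d$. Write
\[
y=(t,x),\qquad A(y,\xi)=\sum_{l=1}^dA_l(y)\xi_l .
\]
The system is weakly hyperbolic if $A(y,\xi)$ has real eigenvalues for real
$\xi$. Suppose that their multiplicities for $\xi\ne0$ are at most $r$, with
$r\ge2$. Bronshtein \cite{Br2} proved that the Cauchy problem is then well posed
in the Gevrey classes $G^s$, $1<s<r/(r-1)$, for coefficients in the same class.
Conversely, Gevrey well posedness forces real eigenvalues \cite{Lax57,Miz,Nis}.
Thus for differential equations one may freeze the coefficients and look only at
eigenvalues.

The same recipe for difference equations goes back to von Neumann
\cite{vNR,RM}. One freezes the coefficients and checks that the amplification
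matrix has no eigenvalue outside the closed unit disc. Constant coefficients
show what can be hoped for. With mesh $h$, an eigenvalue outside the disc causes
growth $e^{c/h}$ in a fixed time. A Jordan block of size $r$ on the unit circle,
perturbed by a lower order term, can cause growth $\exp(ch^{-1+1/r})$. This
destroys $L^2$ stability, and with it $L^2$ convergence \cite{LR}. But the
Fourier coefficients of a $G^s$ function at frequency $1/h$ are
$O(\exp(-ch^{-1/s}))$, and this beats the growth when $s<r/(r-1)$.

For variable coefficients, the classical justifications of the recipe assume much
more than a condition on eigenvalues. The theorems of Lax \cite{Lax61}, Kreiss
\cite{Kr64}, Lax and Nirenberg \cite{LN}, Yamaguti and Nogi \cite{YN} and Wade
\cite{Wade} rest on a regular symmetrizer, and prove $L^2$ stability. Strang's
theorem on nonlinear schemes \cite{Strang} assumes $L^2$ stability of the
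linearization. None of these can apply to a general weakly hyperbolic system,
which is not well posed in $L^2$. At the other extreme, for analytic data the
test need not be necessary \cite{Dahl,Hay}.

Weakly well posed problems with constant coefficients are discussed in
\cite{PB}. Closest to the present work are two papers on particular schemes.
Colombini and Rauch \cite{CR} proved Gevrey stability of the leapfrog scheme for
$u_{tt}=a(t)u_{xx}$ with $a\ge0$. Colombini, Nishitani and Rauch \cite{CNR2}
used the symmetrizers of \cite{CNR1} to treat the spectral Crank--Nicolson
scheme for linear weakly hyperbolic systems. Their estimates are local in time.
For a general $m\times m$ system they need $s\le(6m-4)/(6m-5)$.

This paper proves that in Gevrey classes von Neumann's recipe is correct as it
stands, for general finite difference schemes. In particular the
Lax--Friedrichs, leapfrog, Runge--Kutta and Crank--Nicolson schemes converge for
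every linear weakly hyperbolic system in the whole of Bronshtein's range, under
their usual CFL conditions. The three one step schemes among them also converge
for quasilinear systems.

\subsection{Definition of the schemes}

Let $\cI$ be an open interval containing $[0,T]$, and let $s>1$. Denote by
$\cG^s$ the smooth functions $v$ on $\cI\times\TT^d$ such that, for each compact
subinterval and each $l$, there is $C$ with
\[
|\partial_t^l\partial_x^\beta v|\ \le\ C^{1+|\beta|}\beta!^s
\qquad\hbox{for all }\beta\in\NN^d .
\]
A family is bounded in $\cG^s$ if the same constants serve for all its members.
The notation $G^s$ is used for the corresponding bounds in all the variables of
a function.

Fix $\lambda>0$. For $N\in\NN$ put $h=2\pi/N$, $k=\lambda h$ and $t_n=nk$. The
spatial grid is $h\ZZ^d/2\pi\ZZ^d$, and $u^n=u(t_n,\cdot)$. For
$j=(j_0,j')\in\ZZ\times\ZZ^d$ and $\zeta=(z,\theta)\in\CC\times\TT^d$ define
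\[
S^jv(t,x)=v(t-j_0k,\,x+j'h),\qquad \zeta^j=z^{j_0}e^{ij'\cdot\theta}.
\]
The elementary shifts are denoted $S_0,\dots,S_d$. Fix a finite stencil
$J\subset\{0,\dots,q\}\times\ZZ^d$ containing $0$.

\begin{definition}\label{dfn:scheme}\rm
A $q$ step {\it scheme} is an operator
\begin{equation}
\label{eq:scheme}
P_h\ =\ \sum_{j\in J}\big(k^{-1}Q_j(y)+B_j(y;h)\big)S^j
\end{equation}
with $Q_j\in\cG^s$ and $B_j(\cdot;h)$ bounded in $\cG^s$. Its {\it symbol}
$Q(y,\zeta)=\sum Q_j(y)\zeta^j$ is required to satisfy
\begin{equation}
\label{eq:root}
\det Q(y,0,\theta)\ne0,\qquad Q(y,z,0)=\phi(z)I .
\end{equation}
Here $\phi$ is a polynomial with $\phi(1)=0$ and $\phi'(1)=-1$ that has no zeros
in $|z|<1$ and only simple zeros on $|z|=1$. The scheme is {\it consistent} with
$L$ if $A_l=-\lambda^{-1}\sum_jj_lQ_j$ and $h^{-1}(B+\sum_jB_j)$ is bounded in
$\cG^s$.
\end{definition}

The first condition in \eqref{eq:root} is automatic for explicit schemes. The
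second is Dahlquist's root condition. For one step schemes it reads
$\phi(z)=1-z$ and is part of consistency. By Taylor's formula, a consistent
scheme has $h^{-1}(P_h-L)v$ bounded in $\cG^{s'}$ whenever $v\in\cG^{s'}$ and
$s'\ge s$.

Put $p=\det Q$. The principal part frozen at $y$ has a solution
$z^{-n}e^{ix\cdot\theta/h}v$ with $v\neq0$ exactly when $p(y,z,\theta)=0$. So the
amplification factors are the reciprocals of the zeros of $p$, and the {\it von
Neumann condition} is
\begin{equation}
\label{eq:vN}
p(y,z,\theta)\ne0\qquad\hbox{for}\quad y\in\cI\times\TT^d,\quad |z|<1,\quad
\theta\in\TT^d .
\end{equation}

\section{Main theorems}

\subsection{Definition of the parameter $r$}

At $\theta=0$ every zero of $p$ has multiplicity at least $m$, for the trivial
reason that $A(y,0)=0$. Centered schemes have other such points. There the
multiplicity should be read from the linear part of the symbol.

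\begin{definition}\label{dfn:mult}\rm
A {\it node} is a point $\zeta=(z,\theta)$ with $|z|=1$ such that, for all $y$,
$Q(y,\zeta)=0$ and $\partial_zQ(y,\zeta)$ is invertible. Let $r\ge2$. The scheme
has {\it multiplicity at most $r$} if there is a finite set $\Sigma$ of nodes,
containing those with $\theta=0$, such that for all $y$:

(i) every zero $z$ of $p(y,\cdot,\theta)$ with $|z|=1$ and
$(z,\theta)\notin\Sigma$ has multiplicity at most $r$;

(ii) for $\zeta\in\Sigma$ and $\xi\in\RR^d\setminus0$, the eigenvalues of
$(\partial_zQ)^{-1}\,\xi\cdot\partial_\theta Q$ at $(y,\zeta)$ have algebraic
multiplicity at most $r$.
\end{definition}

\begin{hypothesis}\label{hyp}\rm
The von Neumann condition \eqref{eq:vN} holds, together with one of the following.

(M) The scheme has multiplicity at most $r$.

(K) $r=2$, and $|Q(y,z,\theta)^{-1}|\le C/(1-|z|)$ for $|z|<1$ and all $\theta$,
locally uniformly in $y$.
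\end{hypothesis}

\begin{remark}\rm
Every scheme satisfies (M) with $r=\max\{2,mq\}$. Thus \eqref{eq:vN} is the only
restriction, and (M) and (K) serve to fix the Gevrey index. For a one step
scheme, $Q=Q(y,0,\theta)(I-zG)$ where $G$ is the amplification matrix. By the
Kreiss matrix theorem \cite{RM}, (K) then says that the powers of $G$ are
bounded, locally uniformly in $y$ and uniformly in $\theta$.
\end{remark}

\begin{example}\label{ex:standard}\rm
Suppose that for $\xi\ne0$ the eigenvalues of $A(y,\xi)$ are real, have
multiplicity at most $r$, and are bounded by $c_*(\sum\xi_l^2)^{1/2}$. Put
$X=\lambda\sum A_l(y)\sin\theta_l$ and $c(\theta)=d^{-1}\sum\cos\theta_l$.
Centered differences give the following symbols.
\[
\begin{array}{lll}
\hbox{Lax--Friedrichs}& I-z(c(\theta)I+iX),&\lambda c_*\sqrt d\le1,\\[2pt]
\hbox{leapfrog}&\frac12(1-z^2)I-izX,&\lambda c_*\sqrt d<1,\\[2pt]
\hbox{classical Runge--Kutta}\quad& I-z\sum_{l\le4}(iX)^l/l!\,,&\lambda c_*\sqrt d<2\sqrt2,\\[2pt]
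\hbox{Crank--Nicolson}&(1-z)I-\frac i2(1+z)X,\quad&\hbox{any }\lambda.
\end{array}
\]
Under the stated restrictions each satisfies \eqref{eq:vN} and (M) with the same
$r$. Indeed $p$ is the product of the scalar factors obtained on replacing $X$ by
its eigenvalues $\sigma$. No factor vanishes in $|z|<1$. For the first scheme use
$c(\theta)^2\le1-d^{-1}\sum\sin^2\theta_l$. For the third use
$|\sum_{l\le4}(i\sigma)^l/l!|^2=1-\sigma^6(8-\sigma^2)/576$. For the other two the
zeros have modulus one. In each case a zero of modulus one is simple in its
factor and determines $\sigma$. This gives (i) unless all $\sin\theta_l$ vanish.
Let $\Sigma$ consist of the zeros of modulus one at those finitely many $\theta$.
They are nodes, and the matrix in (ii) is a nonzero multiple of
$A(y,(\pm\xi_1,\dots,\pm\xi_d))$.

If $A(y,\xi)$ is uniformly diagonalizable, the same factors show that (K) holds,
whatever the multiplicities.
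\end{example}

\subsection{Stability and error estimates}

From now on $|\xi|=\max|\xi_l|$ and $\lr\xi=1+|\xi|$. In this subsection assume
\begin{equation}
\label{eq:range}
1<s<\frac r{r-1},\qquad\hbox{and fix $\rho$ with}\qquad 1-\frac1r<\rho<\frac1s\,.
\end{equation}
For $v=\sum\hat v(\xi)e^{ix\cdot\xi}$ and $\tau,\kappa\ge0$ put
\[
\|v\|_{\tau,\kappa}=\sum_\xi\lr\xi^\kappa e^{\tau\lr\xi^\rho}|\hat v(\xi)|,
\qquad \|v\|_\tau=\|v\|_{\tau,0}.
\]
A grid function is identified with its trigonometric interpolant with frequencies
in $(-\pi/h,\pi/h]^d$. Restriction to the grid does not increase these norms,
because aliasing does not increase $|\xi|$. The norms are submultiplicative,
dominate the maximum norm, and are bounded on bounded subsets of $G^{s'}(\TT^d)$
if $s'<1/\rho$. For grid functions and $N\ge2$,
\begin{equation}
\label{eq:inverse}
\|v\|_{\tau,\kappa}\le N^\kappa\|v\|_\tau,\qquad
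\|v\|_\tau\le N^de^{\tau N^\rho}\max|v| .
\end{equation}

\begin{theorem}\label{thm:stab}
Assume Hypothesis \ref{hyp} and \eqref{eq:range}. There are $a,C,h_0>0$ with the
following property. For $h\le h_0$ and any grid functions $u^0,\dots,u^{q-1}$ and
$f^n$, the equations $(P_hu)^n=f^n$, $q\le n\le T/k$, have a unique solution.
With $\tau_n=a^{-1}e^{-at_n}$ it satisfies
\[
\|u^n\|_{\tau_n}\ \le\ C\sum_{l<q}\|u^l\|_{\tau_l,d+2}
\ +\ Ck\sum_{q\le l\le n}\|f^l\|_{\tau_l,d+2},\qquad 0\le t_n\le T .
\]
\end{theorem}

\begin{theorem}\label{thm:lin}
Assume in addition that $P_h$ is consistent with $L$. Let $g\in G^s(\TT^d)$,
$f\in\cG^s$ and $s<s'<1/\rho$. Then \eqref{eq:cauchy} has a unique solution $u$
of class $\cG^{s'}$ on $[0,T]$. Let $u_h$ solve $P_hu_h=f_h$ for $n\ge q$.
Suppose that the scheme and the starting values are accurate of order $\ell$, in
the sense that
\[
h^{-\ell}(P_hu-f_h)^n\quad(n\ge q),\qquad h^{-\ell}(u(t_n)-u_h^n)\quad(n<q)
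\]
are restrictions of a bounded family in $G^{s'}(\TT^d)$. Then
\begin{equation}
\label{eq:error}
\|u_h^n-u(t_n)\|_{\tau_n}\ \le\ Ch^\ell,\qquad 0\le t_n\le T ,
\end{equation}
where $u(t_n)$ is restricted to the grid. The choice $f_h=f$,
$u_h^0=\dots=u_h^{q-1}=g$ is always accurate of order one.
\end{theorem}

Next consider a real quasilinear system and a one step scheme,
\begin{gather}
\label{eq:ql}
\partial_tu=\sum_lA_l(y,u)\partial_{x_l}u+f(y,u),\\
\label{eq:qlscheme}
F\big(y,h,(S^ju_h)_{j\in J}\big)=0,\qquad J\subset\{0,1\}\times\ZZ^d .
\end{gather}
Let $u\in\cG^s$ be real and solve \eqref{eq:ql} for $0\le t\le T$. The function
$F(y,h,(v_j))$ has values in $\RR^m$ and is of class $G^s$ near the points
$(y,0,u(y),\dots,u(y))$. Put $Q_j(y,v)=\partial_{v_j}F(y,0,v,\dots,v)$.
Consistency means that at $(y,0,v,\dots,v)$, for $v$ near $u(y)$,
\[
F=0,\qquad \sum_jQ_jz^{j_0}=(1-z)I,\qquad \sum_jj_lQ_j=-\lambda A_l,\qquad
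\partial_hF=-\lambda f .
\]
The scheme has order $\ell\in\NN$ if $F(y,h,(S^ju))=O(h^{\ell+1})$ for
$0\le t\le T$. Consistency gives order one.

\begin{theorem}\label{thm:ql}
Let \eqref{eq:qlscheme} be consistent and of order $\ell\ge1$. Assume that the
symbol $\sum Q_j(y,u(y))\zeta^j$ satisfies Hypothesis \ref{hyp}, and assume
\eqref{eq:range}. Then there are $a,C>0$ such that, for small $h$,
\eqref{eq:qlscheme} has a solution for $0<t_n\le T$ with $u_h^0=u(0)$ that
satisfies \eqref{eq:error}.
\end{theorem}

\begin{remark}\rm
By \eqref{eq:inverse} and Theorem \ref{thm:stab}, errors of size
$\exp(-h^{-\rho'})$ committed at every step do not affect Theorem \ref{thm:lin}
if $\rho'>\rho$. So an explicit scheme attains accuracy $h^\ell$ with
$O(h^{-d-1})$ operations on numbers of $O(h^{-\rho'})$ digits. Compare \cite{CR}.
\end{remark}

\begin{remark}\rm
Our coefficients are smooth in $t$, whereas the stability theorem of \cite{CNR2}
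needs only Lipschitz dependence on $t$. That theorem also has a parameter that
takes advantage of small blocks in the presence of high multiplicity. Here only
the extreme case (K) of that situation is treated.
\end{remark}

\subsection{Necessity and sharpness}

For $[T_0,T_1]\subset\cI$ consider the problem
\begin{equation}
\label{eq:past}
(P_hu_h)^n=f(t_n)\quad\hbox{for }T_0\le t_n\le T_1,\qquad
u_h^n=0\quad\hbox{for }t_n<T_0 .
\end{equation}
Call the scheme {\it $G^s$ bounded} if for every such interval \eqref{eq:past} is
uniquely solvable for small $h$, and $\max|u_h|$ stays bounded as $h\to0$ for
each $f\in G^s(\RR\times\TT^d)$ supported in $T_0\le t\le T_1$. Call it {\it $G^s$
convergent} if moreover $u_h$ converges uniformly to a solution of $Lu=f$.

\begin{theorem}\label{thm:equiv}
Let $P_h$ be consistent with $L$ and have multiplicity at most $r$. Suppose that
the $Q_j$ and $B_j(\cdot;h)$ are locally bounded in $G^{s_0}$ as functions of
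$(t,x)$, and let $1<s_0<s<r/(r-1)$. The following are equivalent.

{\rm(a)} The von Neumann condition \eqref{eq:vN} holds.

{\rm(b)} The scheme is $G^s$ bounded.

{\rm(c)} The scheme is $G^s$ convergent.
\end{theorem}

The bound on $s$ cannot be relaxed in either case of Hypothesis \ref{hyp}, even
when the differential equation is trivial.

\begin{theorem}\label{thm:sharp}
Let $T>0$. In each of the following cases there are a one step scheme satisfying
\eqref{eq:vN} and an initial value $g$ such that the solutions of $P_hu_h=0$,
$u_h^0=g$ are unbounded on $[0,T]$ as $h\to0$.

{\rm(i)} $m=r\ge2$ is arbitrary, {\rm(M)} holds, the coefficients are constant,
$L=\partial_t-B$, and $g\in G^{r/(r-1)}$.

{\rm(ii)} {\rm(K)} holds, the coefficients are analytic, $L=\partial_t$, and
$g\in G^2$.
\end{theorem}

The proof of Theorem \ref{thm:stab} constructs a parametrix instead of an energy.
Two of its ideas are Bronshtein's \cite{Br1,Br2}: to bound the derivatives of the
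determinant by the determinant itself, and to invert the system through its
cofactor operator. For a scheme the zeros of $p$ may leave the unit circle, and
the symbol has no homogeneity. Subsection \ref{sec:det} deals with both points by
the Hermite--Biehler decomposition and a rescaling at $\theta=0$. See \cite{Waka}
for related estimates on polynomials. The parametrix is holomorphic in $|z|<1$,
hence causal, and it is estimated with Fourier series alone. Theorem
\ref{thm:ql} then follows by Strang's method of high order expansion
\cite{Strang}. The example in Theorem \ref{thm:sharp}(ii) is modeled on a system
of M\'etivier \cite{Met}.

\section{Stability for general difference schemes}
\label{sec:stab}

Assume Hypothesis \ref{hyp} and \eqref{eq:range}. Since $r\ge2$,
\begin{equation}
\label{eq:omega}
0\ <\ \omega:=1-r(1-\rho)\ \le\ 2\rho-1 .
\end{equation}
Fix $Y=\cI'\times\TT^d$, where $\cI'\subset\cI$ is a compact interval with $[0,T]$
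in its interior. Take $\theta\in[-\pi,\pi]^d$, and for $|z|<1$ put
\[
\delta=1-|z|,\qquad \Lambda=1+|\theta|/\delta .
\]
The notation $A\asymp B$ means that $A/B$ is bounded above and below by positive
constants.

\subsection{Estimates for the determinant}
\label{sec:det}

This subsection concerns case (M). All estimates are for $y\in Y$, $|z|<1$ and
$\theta\in\TT^d$. Let $\nu$ be the distance from $\zeta$ to $\Sigma$ in the metric
$|\zeta-\zeta'|=|z-z'|+|\theta-\theta'|$. Then $\delta\le\nu\le C$.

The proofs are local near a point $(y_0,\zeta_0)$ of the compact set
$Y\times\{|z|\le1\}\times\TT^d$. If $p(y_0,\zeta_0)=0$ then $|z_0|=1$. Let $D$ be
the multiplicity of this zero. Near the point,
\begin{equation}
\label{eq:factor}
|p(y,\zeta)|\ \asymp\ \prod_{l=1}^D|z-z_l(y,\theta)|,\qquad |z_l|\ge1,
\end{equation}
where the $z_l$ are the zeros of $p(y,\cdot,\theta)$ near $z_0$.

\begin{lemma}\label{lem:lower}
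One has
\[
\nu^m\le C(\nu/\delta)^r|p|,\qquad \nu^m\le C\Lambda^r|p|,\qquad
\nu^{m-1}\le C\delta^{-1}\Lambda^{r-1}|p| .
\]
\end{lemma}

\pf The first inequality is clear near a point where $p\ne0$. Each factor in
\eqref{eq:factor} is at least $\delta$. If $\zeta_0\notin\Sigma$ then $D\le r$ and
$\nu\asymp1$, which settles that case.

If $\zeta_0\in\Sigma$ then $D=m$. It suffices to show that, for small $c>0$ and
in a small neighborhood, at most $r$ of the $z_l$ lie within $c\nu$ of $z$.
Otherwise there is a sequence $(y,\zeta)\to(y_0,\zeta_0)$ along which
$(\zeta-\zeta_0)/\nu\to(w_0,\xi)\ne0$ and $r+1$ of the quotients $(z_l-z_0)/\nu$
tend to $w_0$. Since $Q(y,\zeta_0)=0$ for all $y$,
\[
\nu^{-m}p(y,z_0+\nu w,\theta)\ \longrightarrow\
\det\big(w\,\partial_zQ+\xi\cdot\partial_\theta Q\big)(y_0,\zeta_0)
\]
locally uniformly in $w\in\CC$. By Hurwitz's theorem $w_0$ is a zero of the limit
of multiplicity greater than $r$. Definition \ref{dfn:mult}(ii) forces $\xi=0$,
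and then $w_0=0$. This is a contradiction.

For the other two inequalities, note that the root condition gives
$|\phi(z)|\ge c\delta$ and $\nu\le C|\phi(z)|+|\theta|$. Also
$Q=\phi(z)I+O(|\theta|)$. If $|\theta|\le c|\phi(z)|$ with $c$ small, then
$|p|\asymp|\phi(z)|^m$ and $\nu\le C|\phi(z)|$, and both inequalities follow.
Otherwise $\nu\le C|\theta|$, so $\nu/\delta\le C\Lambda$, and both follow from
the first. \qed

We use Bronshtein's theorem on roots \cite{Br1}, in the quantitative form of
\cite[Theorem 2.2]{PR}.

\smallskip\noindent
{\it Let $V_0\Subset V_1$ be open boxes in a Euclidean space. Consider a monic
polynomial of degree $D$ whose coefficients are functions on $V_1$ with $C^D$
norm at most $C_0$, and whose roots are real at every point. Then its
increasingly ordered roots are Lipschitz on $V_0$, with a constant that depends
only on $D,C_0,V_0,V_1$.}
\smallskip

Zeros that are merely confined to a half plane need not be Lipschitz. The
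following consequence survives.

\begin{lemma}\label{lem:HB}
Let $\Pi(w;X)$ be monic of degree $D$ in $w$, with complex coefficients of
$C^D(V_1)$ norm at most $C_0$, and without zeros in $\im w>0$. Then for
$X,X'\in V_0$, $\im w>0$ and $w'\in\CC$,
\[
|\Pi(w';X')|\ \le\ C\Big(1+\frac{|w-w'|+|X-X'|}{\im w}\Big)^D|\Pi(w;X)| ,
\]
where $C$ depends only on $D,C_0,V_0,V_1$.
\end{lemma}

\pf Let $\Pi^*$ have the conjugate coefficients. Then
\[
H_1=\tfrac12(\Pi+\Pi^*),\qquad H_2=\tfrac12\big((1-i)\Pi+(1+i)\Pi^*\big)
\]
are real and monic, and $\Pi=(1-i)H_1+iH_2$. For each $X$, either $\Pi=\Pi^*$, or
$|\Pi^*|<|\Pi|$ throughout $\im w>0$. In both cases $0<|H_l|\le\sqrt2|\Pi|$ in
that half plane. So $H_1$ and $H_2$ have only real roots. By Bronshtein's theorem
each ordered root $\sigma(X)$ satisfies
\[
|w'-\sigma(X')|\le|w-\sigma(X)|+|w-w'|+C|X-X'| .
\]
Since $|w-\sigma(X)|\ge\im w$, the asserted inequality holds for $H_1$ and $H_2$.
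Hence it holds for $\Pi$. \qed

\begin{lemma}\label{lem:harnack}
There are $c,C>0$ such that $|p(y',\zeta')|\le C|p(y,\zeta)|$ whenever
$|y'-y|\le c/\Lambda$ and $|\zeta'-\zeta|\le c\delta$.
\end{lemma}

\pf By the Lebesgue number lemma it suffices to prove the inequality with $c=1$
for pairs of points in a small neighborhood of each $(y_0,\zeta_0)$. We may assume
$p(y_0,\zeta_0)=0$. The map $w(z)=i(z_0-z)/(z_0+z)$ takes the unit disc onto the
upper half plane, and $\im w\asymp\delta$ near $z_0$. Put
\[
\Pi(w;y,\theta)=\prod_{l=1}^D\big(w-w(z_l(y,\theta))\big)
=w^D+\sum_{l=1}^Dc_l(y,\theta)w^{D-l}.
\]
The $c_l$ are smooth, because the power sums of the $w(z_l)$ are contour integrals
of $w(z)^n\partial_zp/p$. By \eqref{eq:factor}, $\Pi$ has no zeros in $\im w>0$
and $|p|\asymp|\Pi(w(z);y,\theta)|$.

If $\theta_0\ne0$ then $1/\Lambda\le C\delta$, and Lemma \ref{lem:HB} with
$X=(y,\theta)$ gives the result.

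Suppose $\theta_0=0$. Then $z_0$ is a simple zero of $\phi$, and
$Q=\phi I+O(|\theta|)$ gives $|z_l-z_0|\le C|\theta|$. Hence
$|c_l|\le C|\theta|^l$, so the $\theta$ derivatives of $c_l$ of order less than
$l$ vanish at $\theta=0$ for all $y$. It follows that the coefficients
$\kappa^{-l}c_l(y,\kappa\vartheta)$ of
\[
\kappa^{-D}\,\Pi(\kappa w;y,\kappa\vartheta)
\]
are bounded in $C^D$ for $y$ near $y_0$ and $|\vartheta|<3$, uniformly for small
$\kappa>0$. Given the two points, take $\kappa=|\theta|+\delta=\delta\Lambda$.
Apply Lemma \ref{lem:HB} to this polynomial at $(w(z)/\kappa;y,\theta/\kappa)$ and
$(w(z')/\kappa;y',\theta'/\kappa)$. Their distance is at most $C/\Lambda$, while
$\im w(z)/\kappa\asymp1/\Lambda$. \qed

\begin{proposition}\label{pro:deriv}
For all $\alpha,\gamma\in\NN^{1+d}$ there is $C$ such that for all $\beta\in\NN^d$,
\[
|\partial_x^\beta\partial_y^\gamma\partial_\zeta^\alpha p|\ \le\
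C^{1+|\beta|}\beta!^s\,\Lambda^{\min\{|\beta|,r\}+|\gamma|}\,\delta^{-|\alpha|}\,|p| .
\]
\end{proposition}

\pf For every $y$, $p$ vanishes to order $m$ on $\Sigma$. By Taylor's formula,
\begin{equation}
\label{eq:crude}
|\partial_x^\beta\partial_y^\gamma\partial_\zeta^\alpha p|\ \le\
C_{\alpha\gamma}^{1+|\beta|}\beta!^s\,\nu^{m-|\alpha|}
\end{equation}
for $y$ near $Y$. With $\nu\ge\delta$ and the second inequality of Lemma
\ref{lem:lower}, this proves the proposition for $|\beta|\ge r$. For the remaining
$\beta$ it suffices to show
\begin{equation}
\label{eq:fine}
|\partial_y^\gamma\partial_\zeta^\alpha p|\ \le\
C_{\alpha\gamma}\Lambda^{|\gamma|}\delta^{-|\alpha|}|p| .
\end{equation}
Fix $(y,\zeta)$ and consider
\[
(X',X'')\ \longmapsto\ p(y+X'/\Lambda,\,\zeta+\delta X'')\big/p(y,\zeta)
\]
on a small fixed ball about $0$ in $\RR^{1+d}\times\RR^{1+d}$. It is bounded by
Lemma \ref{lem:harnack}. On this ball the distance to $\Sigma$ stays comparable to
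$\nu$. By \eqref{eq:crude}, the derivative
$\partial_{X'}^\gamma\partial_{X''}^\alpha$ is at most
$C\Lambda^{-|\gamma|}(\delta/\nu)^{|\alpha|}\nu^m/|p(y,\zeta)|$. By Lemma
\ref{lem:lower} this is bounded if $|\gamma|\ge r$ or $|\alpha|\ge r$. So all
derivatives of order at least $2r$ are bounded. By interpolation, so are those of
lower order. Since $p$ is holomorphic in $z$, this gives \eqref{eq:fine}. \qed

\subsection{Amplitude classes and choice of $a$}

Let $a\ge6$. The {\it parameters} are a small $h>0$, a frequency $\xi\in\ZZ^d$ with
$|\xi|\le\pi/h$, a number $\tau\in[a^{-1}e^{-aT},a^{-1}]$, and a point $z$ on the
circle specified in
\begin{equation}
\label{eq:param}
\mu=\lr\xi,\qquad\theta=h\xi,\qquad |z|=e^{-a\tau k\mu^\rho},\qquad
\eps=6\tau\mu^{\rho-1}.
\end{equation}
For small $h$ one has $k\mu^\rho\le1$, so $\delta\ge a\tau k\mu^\rho/2$. Therefore
\begin{equation}
\label{eq:epsLambda}
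\eps\Lambda\ \le\ 6\tau\mu^{\rho-1}\Big(1+\frac{2\mu^{1-\rho}}{\lambda a\tau}\Big)
\ \le\ \frac{6+12/\lambda}a\,.
\end{equation}
Put $\eps_0=1$ and $\eps_n=\min\{\eps,n^{1-1/\rho}\}^n$ for $n\ge1$. For a smooth
scalar or matrix valued function $v$ define
\[
[v](y)\ =\ \sum_{\beta\in\NN^d}\eps_{|\beta|}\,\frac{|\partial_x^\beta v(y)|}{\beta!}\,.
\]
Since $\eps_{n+n'}\le\eps_n\eps_{n'}$, Leibniz' rule gives $[vv']\le[v][v']$. If
$\eps\Lambda\le1$ and $n\ge1$ then
\[
\eps_n\Lambda^{\min\{n,r\}}\ \le\ \eps\Lambda\; n^{(1-1/\rho)\max\{n-r,0\}} .
\]
Because $s<1/\rho$, it follows that for each $C$ there is $C'$, {\it independent of
$a$}, with
\begin{equation}
\label{eq:sum}
\sum_{\beta\ne0}\eps_{|\beta|}\,C^{1+|\beta|}\beta!^{s-1}\Lambda^{\min\{|\beta|,r\}}
\ \le\ C'\eps\Lambda .
\end{equation}

\begin{lemma}\label{lem:inv}
If $a$ is large enough, then $[1/p]\le2/|p|$ on $Y$ in case {\rm(M)}, and
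$[Q^{-1}]\le C/\delta$ on $Y$ in case {\rm(K)}.
\end{lemma}

\pf Fix $y$. In case (M), Proposition \ref{pro:deriv} and \eqref{eq:sum} give
$[1-p/p(y)](y)\le C'\eps\Lambda$. By \eqref{eq:epsLambda} this is at most $1/2$ for
large $a$. The Taylor series of $p(y)/p$ at $y$ is that of $\sum_n(1-p/p(y))^n$,
and the bound follows.

In case (K), $Q(y,z,0)$ does not depend on $y$, and $|\theta|\le\delta\Lambda$. So
\begin{equation}
\label{eq:dQ}
|\partial_x^\beta\partial_y^\gamma Q|\ \le\ C_\gamma^{1+|\beta|}\beta!^s\,\delta\Lambda
\qquad\hbox{if }(\beta,\gamma)\ne0 .
\end{equation}
The bound \eqref{eq:sum}, which also holds with $1$ in place of $\Lambda$, gives
$[I-Q(y)^{-1}Q](y)\le C'\eps\Lambda$. Conclude as before. \qed

Fix such an $a$, with $\eps\Lambda\le1$. From now on constants may depend on $a$,
but not on the parameters. Then
\begin{equation}
\label{eq:sizes}
\delta\asymp h\mu^\rho,\qquad \Lambda\le C\mu^{1-\rho},\qquad h\mu\le C .
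\end{equation}

\begin{definition}\rm
A {\it weight} is a positive function $W$ of $y\in Y$ and the parameters with
$|\nabla_y\log W|\le C/h$. A family $v$ indexed by the parameters belongs to
$\cA(W)$ if
\[
[\partial_y^\gamma v]\ \le\ C_\gamma\,\mu^{(1-\rho)|\gamma|}\,W
\qquad\hbox{for all }\gamma\in\NN^{1+d},
\]
for small $h$, on a neighborhood of $[0,T]\times\TT^d$ that does not depend on the
parameters.
\end{definition}

Positive functions of the parameters alone are weights. In case (M) so are
$|p|^{\pm1}$, by \eqref{eq:fine}. By \eqref{eq:sum}, bounded families in $\cG^s$
belong to $\cA(1)$. A shift $S^j$ changes a weight by a bounded factor. Leibniz'
rule and the fundamental theorem of calculus therefore give
\begin{equation}
\label{eq:rules}
\begin{gathered}
\cA(W)\cA(W')\subset\cA(WW'),\qquad S^j\cA(W)\subset\cA(W),\\
(S^j-1)\cA(W)\subset\cA(h\mu^{1-\rho}W).
\end{gathered}
\end{equation}
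Moreover
\begin{align}
\label{eq:classM}
&\partial_\zeta^\alpha p\in\cA(\delta^{-|\alpha|}|p|),\quad 1/p\in\cA(1/|p|)
&&\hbox{in case (M)},\\
\label{eq:classK}
&Q^{-1}\in\cA(1/\delta)&&\hbox{in case (K)}.
\end{align}
The first of these follows from Proposition \ref{pro:deriv} and \eqref{eq:sum}.
For the inverses, write $\partial_y^\gamma(v^{-1})$ as a sum of products
$\pm v^{-1}(\partial_y^{\gamma_1}v)v^{-1}\cdots(\partial_y^{\gamma_n}v)v^{-1}$ with
$\gamma_l\neq0$. Then use Lemma \ref{lem:inv}, together with \eqref{eq:dQ} in case
(K).

The next lemma converts bounds on $[v]$ into bounds for the Gevrey norms.

\begin{lemma}\label{lem:fourier}
If $v$ is smooth on $\TT^d$ and $\kappa\ge0$, then
\[
\|e^{ix\cdot\xi}v\|_{\tau,\kappa}\ \le\ C_\kappa\,\mu^{\kappa+d}\,e^{\tau\mu^\rho}\sup_x\,[v] .
\]
\end{lemma}

\pf Assume $[v]\le1$. For $\eta\in\ZZ^d$ put
$\Phi=\min\{\mu^{\rho-1}|\eta|,|\eta|^\rho\}$ and $n=\lfloor2\tau\Phi\rfloor$. If
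$n\ge1$, integrate by parts $n$ times in the direction of the largest component
of $\eta$. Since $\tau\le1/6$,
\[
|\hat v(\eta)|\ \le\ \frac{n!}{\eps_n|\eta|^n}\ \le\
\max\Big\{\frac n{\eps|\eta|},\frac{n^{1/\rho}}{|\eta|}\Big\}^n\ \le\ 3^{-n}.
\]
Thus $|\hat v(\eta)|\le e^{1-2\tau\Phi}$, and this also holds if $n=0$. By concavity
$\lr{\xi+\eta}^\rho\le\mu^\rho+\Phi$. Also $\Phi\ge(|\eta|/\mu)^\rho-1$. So the norm
is at most
\[
C\mu^\kappa e^{\tau\mu^\rho}\sum_\eta(1+|\eta|/\mu)^\kappa e^{-\tau(|\eta|/\mu)^\rho}.
\]
The sum is $O(\mu^d)$ because $\tau$ is bounded below. \qed

\subsection{The scheme after conjugation}
\label{sec:conj}

For a sum $R(y,\zeta)=\sum R_j(y)\zeta^j$ over a fixed finite set of $j$, put
\[
\Op(R)v=\sum_jR_j(y)\zeta^jS^jv .
\]
Then $P_h(z^{-n}e^{ix\cdot\xi}v)=z^{-n}e^{ix\cdot\xi}\,\cP v$ at time $t_n$, where
\[
\cP\ =\ k^{-1}\Op(Q)+\sum_jB_j\zeta^jS^j .
\]

\begin{lemma}\label{lem:op}
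Suppose that $\partial_\zeta^\alpha R\in\cA(\delta^{-|\alpha|}W')$ for all $\alpha$.
Then $\Op(R)-R$ maps $\cA(W)$ to $\cA(\mu^{1-2\rho}WW')$. In particular $\Op(R)$
maps $\cA(W)$ to $\cA(WW')$.
\end{lemma}

\pf Choose $j^*$ so that $j+j^*\in\NN^{1+d}$ for all $j$ that occur. With
$(S-1)^\alpha=\prod(S_l-1)^{\alpha_l}$, the binomial theorem gives the finite
expansion
\[
\Op(R)=\sum_\alpha R^{(\alpha)}(S-1)^\alpha S^{-j^*},\qquad
R^{(\alpha)}=\sum_j\binom{j+j^*}\alpha R_j\zeta^j .
\]
The function $R^{(\alpha)}$ is obtained from $R$ by applying a polynomial of degree
$|\alpha|$ in $z\partial_z$ and $\partial_\theta$. So it lies in
$\cA(\delta^{-|\alpha|}W')$. By \eqref{eq:rules} and \eqref{eq:sizes}, a term with
$\alpha\ne0$ gains the factor $(h\mu^{1-\rho}/\delta)^{|\alpha|}\le C\mu^{1-2\rho}$.
The remaining term $R(S^{-j^*}-1)$ gains $h\mu^{1-\rho}\le C\mu^{1-2\rho}$. \qed

Let $M(y,\zeta)$ be the adjugate of $Q$, so that $QM=pI$. Define
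\[
\cE v=k\,\Op(M)(v/p)\quad\hbox{in case (M)},\qquad
\cE v=kQ^{-1}v\quad\hbox{in case (K)},
\]
and put $\cK=1-\cP\cE$.

\begin{proposition}\label{pro:gain}
The operator $\cE$ maps $\cA(1)$ to $\cA(1)$, and $\cK$ maps $\cA(1)$ to
$\cA(\mu^{-\omega})$.
\end{proposition}

\pf In case (M), composition of the difference operators gives exactly
\[
k\cP\,\Op(M)=\Op(p)+k\,\Op(R),\qquad
R=\sum_j\zeta^j\Big(Q_j\frac{S^jM-M}k+B_j\,S^jM\Big).
\]
The coefficients of $M$ and $R$ are bounded in $\cG^s$ on $Y$. For every $y$, both
vanish to order $m-1$ on $\Sigma$. As in \eqref{eq:crude}, their derivatives
$\partial_\zeta^\alpha$ lie in
$\cA(\nu^{m-1-|\alpha|})\subset\cA(\delta^{-|\alpha|}\nu^{m-1})$. Let $v\in\cA(1)$.
By Lemma \ref{lem:op} and \eqref{eq:classM}, both $\cE v$ and $k\,\Op(R)(v/p)$
belong to $\cA(k\nu^{m-1}/|p|)$. By Lemma \ref{lem:lower} and \eqref{eq:sizes},
\[
k\nu^{m-1}/|p|\ \le\ Ck\delta^{-1}\Lambda^{r-1}\ \le\ C\mu^{-\rho+(r-1)(1-\rho)}
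\ =\ C\mu^{-\omega}.
\]
Finally
\[
\cK v=-(\Op(p)-p)(v/p)-k\,\Op(R)(v/p).
\]
The first term is in $\cA(\mu^{1-2\rho})$ by Lemma \ref{lem:op} and
\eqref{eq:classM}. Now use \eqref{eq:omega}.

In case (K), $\cE v\in\cA(\mu^{-\rho})$ by \eqref{eq:classK}, and
\begin{equation}
\label{eq:KK}
\cK v=-\sum_j\zeta^j\big(Q_j(S^j-1)+kB_jS^j\big)(Q^{-1}v).
\end{equation}
By \eqref{eq:rules} this is in $\cA(h\mu^{1-\rho}/\delta)=\cA(\mu^{1-2\rho})$. \qed

The parametrix has to be integrated over the circle \eqref{eq:param}, and the
result must be $O(k)$. To obtain this we first extract two factors of
$\psi(z)=k/\phi(z)$. By \eqref{eq:root}, $\cP=\psi^{-1}-\cD$ with
\[
-\cD=k^{-1}\sum_jQ_j\Big(\zeta^j(S^j-1)+z^{j_0}(e^{ij'\cdot\theta}-1)\Big)
+\sum_jB_j\zeta^jS^j .
\]
This operator maps $\cA(1)$ to $\cA(\mu)$. Fix an integer $n_*\ge(d+2)/\omega$.
Applying the operators to the constant function $I$, define
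\begin{gather*}
b'=\cD I+\cE\sum_{l<n_*}\cK^l\cD^2I\ \in\ \cA(\mu^2),\qquad
b''=\cK^{n_*}\cD^2I\ \in\ \cA(\mu^{-d}),\\
b=\psi I+\psi^2b',\qquad \tilde b=\psi^2b''.
\end{gather*}
Since $\cP(\psi+\psi^2\cD)=1-\psi^2\cD^2$ and
$\cP\cE\sum_{l<n_*}\cK^l=1-\cK^{n_*}$,
\begin{equation}
\label{eq:parametrix}
\cP b\ =\ I-\tilde b .
\end{equation}

The formulas for $b$ and $\tilde b$ do not involve $\tau$. By \eqref{eq:vN} they
define holomorphic functions of $z$ in the whole disc $|z|<1$. Write
$b=\sum_{l\ge0}b_l(y,\xi)z^l$ and $\tilde b=\sum_{l\ge0}\tilde b_l(y,\xi)z^l$.

\begin{lemma}\label{lem:kernel}
For $0\le t\le T$, $l\ge0$ and every $\tau\in[a^{-1}e^{-aT},a^{-1}]$,
\[
[b_l]\le Ck\,\mu^2e^{a\tau t_l\mu^\rho},\qquad
[\tilde b_l]\le Ck\,\mu^{-d}e^{a\tau t_l\mu^\rho}.
\]
\end{lemma}

\pf By partial fractions and the root condition, the Taylor coefficients of $\psi$
are $O(k)$. By Parseval's identity the mean of $|\psi|^2$ over the circle
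\eqref{eq:param} is at most $Ck^2/\delta\le Ck$. Apply Cauchy's formula to
$\psi^2b'$ and $\psi^2b''$ on that circle, where
$|z|^{-l}=e^{a\tau t_l\mu^\rho}$. \qed

\subsection{Proof of Theorem \ref{thm:stab}}

\begin{proposition}\label{pro:stab}
For small $h$ and any grid function $f$, there is a unique $u$ with $u^n=0$ for
$n<0$ and $(P_hu)^n=f^n$ for $0\le t_n\le T$. It satisfies
\[
\|u^n\|_{\tau_n}\ \le\ Ck\sum_{l=0}^n\|f^l\|_{\tau_l,d+2}.
\]
\end{proposition}

\pf For a sequence of grid functions $g^l$, $0\le t_l\le T$, define
\[
(Eg)^n(x)=\sum_{l=0}^n\sum_\xi e^{ix\cdot\xi}\,b_{n-l}(t_n,x,\xi)\,\hat g^l(\xi),
\]
which is zero for $n<0$. Define $\tilde E$ in the same way from $\tilde b$. With
$b_l=0$ for $l<0$, the coefficient of $z^l$ in \eqref{eq:parametrix} is
\[
\sum_j(k^{-1}Q_j+B_j)e^{ij'\cdot\theta}S^jb_{l-j_0}=
\begin{cases}I-\tilde b_0,&l=0,\\ -\tilde b_l,&l>0.\end{cases}
\]
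This says that $P_hEg=g-\tilde Eg$.

Apply Lemmas \ref{lem:fourier} and \ref{lem:kernel} with $\tau=\tau_n$. For $l\le n$,
\[
\tau_n(1+at_{n-l})\ \le\ \tau_ne^{at_{n-l}}\ =\ \tau_l .
\]
Therefore
\[
\|(Eg)^n\|_{\tau_n}+\|(\tilde Eg)^n\|_{\tau_n,d+2}\ \le\ Ck\,X_n,\qquad
X_n:=\sum_{l=0}^n\|g^l\|_{\tau_l,d+2}.
\]
If $Ck\le1/2$, the equation $g-\tilde Eg=f$ can be solved successively for
$g^0,g^1,\dots$. The solution satisfies
$X_n-X_{n-1}\le\|f^n\|_{\tau_n,d+2}+CkX_n$. Hence
\[
X_n\le(1-Ck)^{-n-1}\sum_{l\le n}\|f^l\|_{\tau_l,d+2},
\]
and the first factor is bounded for $t_n\le T$. So $u=Eg$ is a solution with the
stated bound. Thus $P_h$ maps the finite dimensional space of grid functions on
$0\le t_n\le T$ onto itself, and is therefore injective. \qed

The matrix of $P_h$ is block triangular with respect to $n$. By the proposition
its diagonal blocks are invertible. This gives existence and uniqueness in Theorem
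\ref{thm:stab}. Extend the solution by zero to $n<0$. For $0\le n<q$,
submultiplicativity and the monotonicity of $\tau_n$ give
\[
k\|(P_hu)^n\|_{\tau_n,d+2}\le C\sum_{l<q}\|u^l\|_{\tau_l,d+2}.
\]
Proposition \ref{pro:stab} now gives the estimate of the theorem. \qed

\begin{remark}\label{rem:origin}\rm
The proof uses the grid times only through their differences. So Proposition
\ref{pro:stab} holds on any compact subinterval of $\cI$, with $\tau_n$ counted
from its first grid time.
\end{remark}

\section{Error estimates for linear and quasilinear systems}

\subsection{The continuous problem and proof of Theorem \ref{thm:lin}}

We need Bronshtein's existence theorem on the whole interval $[0,T]$. It can be
recovered from the discrete estimate.

\begin{lemma}\label{lem:exist}
Assume Hypothesis \ref{hyp} and $s<s'<r/(r-1)$. Let
$A_l=-\lambda^{-1}\sum j_lQ_j$ and $B,f\in\cG^s$. Then there is $v\in\cG^{s'}$
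with $v(0)=0$ and $Lv=f$ for $0\le t\le T$. It is real if $Q_j$, $B$ and $f$ are
real.
\end{lemma}

\pf Apply Proposition \ref{pro:stab}, with $\rho=1/s'$, to the scheme
$k^{-1}\sum Q_jS^j-B$ and the right hand side $f$. Regard the solution $v_h$ as a
trigonometric polynomial in $x$ that is piecewise constant in $t$. Then
$|\partial_x^\beta v_h|\le C^{1+|\beta|}\beta!^{s'}$ uniformly in $h$. A subsequence
converges weak-$*$ in $L^\infty$ to a function $v$ that has the same bounds and
vanishes for $t<0$.

Multiply the scheme by a test function $\varphi$ supported in $t<T$ and sum by
parts. The transposed scheme applied to $\varphi$ converges uniformly to
${}^tL\varphi$. The grid sums differ from integrals by $O(h)$, since $v_h$ is
uniformly Lipschitz in $x$. So $Lv=f1_{t>0}$ in $t<T$. Hence $v$ is Lipschitz in
$t$ and $v(0)=0$. Differentiating the equation gives the $\cG^{s'}$ bounds on
$[0,T]$. Seeley's extension operator \cite{Seeley}, which acts in $t$ alone,
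extends $v$ to $\cI$ and preserves these bounds. \qed

\noindent{\bf Proof of Theorem \ref{thm:lin}.}
Lemma \ref{lem:exist}, applied to $u-g$, gives a solution $u\in\cG^{s'}$. Theorem
\ref{thm:stab} applied to $u_h-u$ gives \eqref{eq:error}, because $s'<1/\rho$. The
last assertion follows from consistency. In particular every solution in
$\cG^{s'}$ is the limit of the same grid functions, which proves uniqueness. \qed

\subsection{Nonlinear functions of small grid functions}

\begin{lemma}\label{lem:comp}
Let $s'<1/\rho<2$. Let $\Gamma(x,w)$ belong to a bounded subset of
$G^{s'}(\TT^d\times\{|w|\le c\})$, with $\Gamma(x,0)=0$. Then for small $h$, for
$0\le\tau\le1$ and for real grid functions $w$ with $\|w\|_\tau\le h^2$,
\[
\|\Gamma(\cdot,w)\|_\tau\ \le\ C\|w\|_\tau .
\]
\end{lemma}

\pf Expand $\Gamma$ in powers of $w$ up to degree $N-1$, where $N=2\pi/h$. Since
$s'<1/\rho$ and $s'-1<1$,
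\[
\|\partial_w^\alpha\Gamma(\cdot,0)\|_\tau/\alpha!\ \le\ C^{1+|\alpha|}|\alpha|^{|\alpha|}.
\]
By submultiplicativity the part of degree $n$, $1\le n<N$, has norm at most
\[
(Cn\|w\|_\tau)^n\ \le\ Cn\,(2\pi Ch)^{n-1}\|w\|_\tau .
\]
The sum over $n$ is $O(\|w\|_\tau)$. The remainder obeys the same bound with $n=N$
in the maximum norm. By \eqref{eq:inverse}, passing to $\|\cdot\|_\tau$ costs a
factor $N^de^{N^\rho}$. This is absorbed by $(2\pi Ch)^{N-1}$. \qed

\subsection{Proof of Theorem \ref{thm:ql}}

Put $\kappa=\max\{\ell,d+4\}$ and $\ell'=\kappa+d+2$, and fix $s'\in(s,1/\rho)$. For
smooth $v$ close to $u$, the function $\cN_h(v)=k^{-1}F(y,h,(S^jv))$ is smooth in
$(y,h)$ up to $h=0$. By consistency
\[
\cN_0(v)=\partial_tv-\sum A_l(y,v)\partial_{x_l}v-f(y,v).
\]
The linearization $L$ of $\cN_0$ at $u$ has the form \eqref{eq:cauchy}, with
coefficients $A_l(y,u(y))$ and some $B\in\cG^s$.

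First we construct
\[
U=u+\sum_{l=\ell}^{\ell'}h^lu_l,\qquad u_l\in\cG^{s'}\hbox{ real},\quad u_l(0)=0,
\]
such that $h^{-\ell'-1}\cN_h(U)$ is bounded in $G^{s'}(\TT^d)$ for $0\le t\le T$. On
that interval the Taylor expansion of $\cN_h(U)$ in $h$ begins at order $\ell$. The
coefficient of $h^l$ is $Lu_l-f_l$. Here $f_l$ is a polynomial in
$u,u_\ell,\dots,u_{l-1}$ and their derivatives, whose coefficients are derivatives
of $F$ at $(y,0,u,\dots,u)$. Gevrey classes are stable under products and
composition. So Lemma \ref{lem:exist} solves $Lu_l=f_l$ successively, with an
arbitrarily small increase of the index at each step. Taylor's formula gives the
required bound.

We look for $u_h=U+e$ with $e^0=0$. Put
$\tilde F(y,w)=F(y,h,(S^jU+w_j)_{j\in J})$ and $Se=(S^je)_{j\in J}$. Then
\eqref{eq:qlscheme} becomes
\begin{equation}
\label{eq:fixed}
P_he=-\cN_h(U)-k^{-1}H(e)\qquad\hbox{for }n\ge1,
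\end{equation}
where
\[
P_he=k^{-1}\partial_w\tilde F(y,0)\,Se,\qquad
H(e)=\tilde F(y,Se)-\tilde F(y,0)-\partial_w\tilde F(y,0)\,Se .
\]
After shrinking $\cI$, one has
$\partial_{w_j}\tilde F(y,0)=Q_j(y,u(y))+kB_j(y;h)$ with $B_j$ real and bounded in
$\cG^{s'}$. So Theorem \ref{thm:stab} applies to $P_h$, with $s'$ in place of $s$.
Put $|||e|||=\max_n\|e^n\|_{\tau_n}$. By that theorem and \eqref{eq:inverse}, the
solution operator of $P_h$ with $e^0=0$ has norm at most $Ch^{-d-2}$ for
$|||\cdot|||$.

Let $e,e'$ be real with $|||e|||,|||e'|||\le h^\kappa$. Since $\tau_n$ decreases,
$\|(Se)^n\|_{\tau_n}\le C|||e|||$. Apply Lemma \ref{lem:comp} to
$\Gamma=\partial_w\tilde F(y,w)-\partial_w\tilde F(y,0)$ and integrate along the
segment from $e'$ to $e$. This gives
\[
|||H(e)-H(e')|||\le Ch^\kappa|||e-e'||| .
\]
So the fixed point map associated with \eqref{eq:fixed} has Lipschitz constant
$Ch^{\kappa-d-3}\le Ch$ on the ball of radius $h^\kappa$. It sends $0$ to a function
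of norm at most $Ch^{\ell'-d-1}=Ch^{\kappa+1}$. For small $h$ it is a contraction of
the ball. Its fixed point gives the solution, and \eqref{eq:error} holds because
$|||U-u|||\le Ch^\ell$. \qed

\section{Necessity of the condition and of the Gevrey index}

\subsection{Proof of Theorem \ref{thm:equiv}}

Assume (a). Lemma \ref{lem:exist} on $[T_0,T_1]$ gives a solution $u$ of $Lu=f$ with
$u(T_0)=0$. It is flat at $T_0$, because $f$ is. Extend it by zero to $t<T_0$.
Proposition \ref{pro:stab} and Remark \ref{rem:origin}, applied to $u_h-u$, give
(c). Clearly (c) implies (b).

Assume (b), and suppose that $p(y_0,z_0,\theta_0)=0$ with $|z_0|<1$. Choose
$[T_0,T_1]$ so that $y_0$ lies in $T_0<t<T_1$. In this proof take
\[
1/s<\rho<1/s_0,\qquad n_*=\lfloor h^{-\rho}\rfloor .
\]
We construct a grid function of size one with exponentially small residual.

By \eqref{eq:root}, $Q(y_0,\cdot,\theta_0)^{-1}$ is meromorphic, and it has a pole at
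$z_0$. Choose a small circle about $z_0$ in $|z|<1$, free of poles, and an integer
$l_0\ge0$ with
\begin{equation}
\label{eq:residue}
\oint(z-z_0)^{l_0}\,Q(y_0,z,\theta_0)^{-1}dz\ \ne\ 0 .
\end{equation}
Choose $\xi=\xi(h)\in\ZZ^d$ with $\theta=h\xi\to\theta_0$. There is a ball
$V\Subset\{T_0<t<T_1\}$ about $y_0$ on which $Q^{-1}$ is uniformly bounded, for $z$
on the circle and $h$ small. Take $\chi\in G^{s_0}$ with compact support in $V$ and
$\chi(y_0)=1$. The norms
\[
|v|_R=\sum_{\gamma\in\NN^{1+d}}R^{|\gamma|}\gamma!^{-s_0}\sup_V|\partial_y^\gamma v|
\]
are submultiplicative. For some $R_0>0$ the functions $Q_j$, $B_j$, $Q^{-1}$ and
$\chi$ are uniformly bounded for $|\cdot|_{R_0}$. For $R_0/2\le R'<R\le R_0$ one has
$\sup_nn^{s_0}(R'/R)^n\le C(R-R')^{-s_0}$, and so
$|\nabla v|_{R'}\le C(R-R')^{-s_0}|v|_R$.

Let $\cK=1-k\cP Q^{-1}$, which is given by \eqref{eq:KK}. If $v$ is supported at a
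fixed positive distance from the complement of $V$, then
\[
|\cK v|_{R'}\le Ch(R-R')^{-s_0}|v|_R .
\]
Each application of $\cK$ enlarges the support by $O(h)$, and $n_*h\to0$. Decreasing
$R$ in steps of $R_0/2n_*$ yields
\[
\sup|\cK^l(\chi I)|\le C\,(Chn_*^{s_0})^l\quad\hbox{for }l\le n_*,
\qquad\hbox{and}\qquad hn_*^{s_0}\to0 .
\]
Hence $b=Q^{-1}\sum_{l<n_*}\cK^l(\chi I)$ is supported in $V$ and satisfies
\[
b=\chi Q^{-1}+o(1),\qquad k\cP b=\chi I+O(e^{-n_*}).
\]
Let $t_{n_0}$ be a grid time nearest to the time of $y_0$. For $n\le n_0$ put
\[
v^n(x)=e^{ix\cdot\xi}\oint z^{n_0-n}(z-z_0)^{l_0}\,b(t_n,x,z)\,dz .
\]
The integral of the polynomial $z^{n_0-n}(z-z_0)^{l_0}$ vanishes, and $|z|<1$ on the
circle. Therefore $(P_hv)^n=O(h^{-1}e^{-n_*})$ for $n\le n_0$. By \eqref{eq:residue},
some column of $v$, again denoted $v$, has $\max|v^{n_0}|\ge c>0$.

Let ${\cal X}\subset G^s$ be the Banach space of functions supported in
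$T_0\le t\le T_1$, with norm $\sum_\gamma\gamma!^{-s}\sup|\partial_y^\gamma f|$. Take
$\chi_1(t)\in G^{s_0}$ supported in $(T_0,T_1)$ and equal to one near $\bar V$. Put
\[
f_h(t,x)=\chi_1(t)\sum_{n\le n_0}\frac{\sin(\pi(t-t_n)/k)}{\pi(t-t_n)/k}\,(P_hv)^n(x),
\]
with trigonometric interpolation in $x$. The sum has $O(1/h)$ nonzero terms, and its
frequencies in $(t,x)$ are $O(1/h)$. Since
$\sum_n(C/h)^nn!^{-s}\le\exp(C'h^{-1/s})$, Bernstein's inequality gives
\[
\|f_h\|_{\cal X}\le C\exp(Ch^{-1/s}-n_*)\ \longrightarrow\ 0 .
\]
By uniqueness, the solution of \eqref{eq:past} with right hand side $f_h$ equals $v$
for $n\le n_0$. So the solution operators from ${\cal X}$ to the maximum norm are
unbounded as $h\to0$. By the Banach--Steinhaus theorem they are unbounded at a single
$f\in{\cal X}$. This contradicts (b). \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

In both examples $k=h$.

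(i) Take $d=1$. Let $\mathsf N$ be the $r\times r$ matrix with ones on the
superdiagonal and zeros elsewhere. Let $B$ have a one in the lower left corner and
zeros elsewhere. The scheme
\[
u^n=\Big(I+\tfrac14(2-S_1-S_1^{-1})\,\mathsf N+hB\Big)u^{n-1}
\]
is consistent with $\partial_t-B$ and has $p=(1-z)^r$. Let $N$ be even. At the
frequency $\xi=\pi/h$ one step is multiplication by $I+\mathsf N+hB$. This matrix has
nonnegative entries. It has the eigenvector $(1,h^{1/r},\dots,h^{(r-1)/r})$, with
eigenvalue $1+h^{1/r}$. Take
\[
g(x)=\sum_{\xi\in\ZZ}\exp\big(-\tfrac T4|\xi|^{1-1/r}\big)e^{ix\xi}\,(1,\dots,1)
\ \in\ G^{r/(r-1)}.
\]
Its Fourier coefficients are positive, so aliasing only increases them. For
$n=\lfloor T/h\rfloor$ the first component of $\hat u_h^n(\pi/h)$ is at least
\[
(1+h^{1/r})^n\exp\big(-\tfrac T4(\pi/h)^{1-1/r}\big)\ \ge\
\exp\Big(\big(1-\tfrac\pi4+o(1)\big)Th^{-1+1/r}\Big)\ \longrightarrow\ \infty .
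\]

(ii) Take $d=2$ and $m=3$. On the grid define
\[
Z=\sin x_1+\tfrac12(S_1-S_1^{-1}),\qquad \Theta=-\tfrac14(S_2-S_2^{-1})^2,\qquad
\mathsf A=\begin{pmatrix}0&Z^*&Z\\2Z&0&0\\-Z^*&0&0\end{pmatrix},
\]
where $Z^*=2\sin x_1-Z$ is the $\ell^2$ adjoint. The scheme is
\[
u^n-u^{n-1}=i\,\Theta\mathsf A\,(u^n+u^{n-1}).
\]
The symbol of $\Theta$ is $\sin^2\theta_2$, so the scheme is consistent with
$\partial_t$. The symbol of $\mathsf A$ is obtained by replacing $Z$ with the number
$w=\sin x_1+i\sin\theta_1$ and $Z^*$ with $\bar w$. It is positively homogeneous of
degree one in $w$, with eigenvalues $0,\pm|w|$. These are distinct on $|w|=1$, so the
symbol is uniformly diagonalizable. For real $\sigma$ one has
$|1-z-i\sigma(1+z)|\ge1-|z|$. Thus \eqref{eq:vN} and (K) hold. By Theorem
\ref{thm:stab} the scheme is uniquely solvable for small $h$.

Consider the self-adjoint operator $H=2Z^*Z-ZZ^*$ on the one dimensional grid. Since
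$H=Z^*Z+[Z^*,Z]$ and the commutator is $O(h)$, one has $H\ge-Ch$. Test $H$ on
$\varphi=\exp((\cos x_1-1)/h)$. Taylor's formula gives
\[
Z\varphi=\big(\sin x_1-\sinh(\sin x_1)+O(h)\big)\varphi=O(|\sin x_1|^3+h)\,\varphi .
\]
The function $\varphi^2$ is concentrated at $x_1=0$ like $e^{-x_1^2/h}$, on a scale
large compared with the mesh. So in $\ell^2$,
\[
\|Z\varphi\|=O(h)\|\varphi\|,\qquad
\|\varphi\sin x_1\|^2=(\tfrac12+o(1))\,h\|\varphi\|^2 .
\]
Therefore
\[
(H\varphi,\varphi)=2\|Z\varphi\|^2-\|Z^*\varphi\|^2=-(2+o(1))\,h\|\varphi\|^2 .
\]
For small $h$ there is thus an eigenvector $Hv=-\sigma^2v$ with
$\sqrt h\le\sigma\le C\sqrt h$. The vector $\mathbf v=(-i\sigma v,\,2Zv,\,-Z^*v)$
satisfies $i\mathsf A\mathbf v=\sigma\mathbf v$.

Let $4$ divide $N$, and put $g_h=e^{iNx_2/4}\mathbf v(x_1)$, normalized to have
maximum one on the grid. Then $\Theta g_h=g_h$, and each step multiplies $g_h$ by
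$(1+\sigma)/(1-\sigma)\ge e^{2\sqrt h}$. After $\lfloor T/h\rfloor$ steps its size is
at least $c\exp(2Th^{-1/2})$. On the other hand \eqref{eq:inverse} with $\rho=1/2$
gives
\[
\|g_h\|_{T/2}\le N^2\exp\big(\tfrac12\sqrt{2\pi}\;Th^{-1/2}\big),\qquad
\tfrac12\sqrt{2\pi}<2 .
\]
The functions on $\TT^2$ for which this norm is finite form a Banach space contained
in $G^2$. The Banach--Steinhaus theorem provides the required $g$. \qed

\end{document}
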